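\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Relative Varnavides Theorem with Polynomial Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invariant linear equation is {\em abundant} if every set of density $\varepsilon$ contains a $\poly(\varepsilon)$ fraction of its solutions. Gir\~{a}o, Hurley, Illingworth and Michel showed that all equations of genus at least $2$ are abundant, and no other examples are known. We prove that these equations remain abundant inside thin pseudorandom sets, down to polynomially small relative density.

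The method has two further consequences. Ruzsa asked whether his upper bound $n^{1/m}$ for sets avoiding an equation of genus $m$ is always tight up to $n^{o(1)}$. We show that when $m\ge 2$ and there are more than $2m$ variables, every dense subset of an algebraic variety misses this bound by a power. We also show that for every non-linear integer polynomial $P$, such as $x^d$, every subset of $[n]$ of size $n^{1-c}$ contains a solution of $\sum_i a_iP(x_i)=0$ in distinct integers, provided the genus is at least $3$ and there are enough variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

An extremal theorem usually invites two strengthenings. The first is {\em supersaturation} \cite{ES}, which asks for many copies of the forbidden object instead of one. The second is a {\em relative} version, in which the complete graph, or the interval $[n]=\{1,\ldots,n\}$, is replaced by a thin pseudorandom host. For Roth's theorem the first was supplied by Varnavides \cite{V}, and the second underlies Green's proof of Roth's theorem in the primes \cite{Green}. In this paper we are interested in problems for which one can hope to have both, with polynomial bounds.

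We consider equations $E$ of the form $\sum_{i=1}^k a_ix_i=0$, where the $a_i$ are non-zero integers. We always assume that $E$ is {\em invariant}, meaning that $\sum_ia_i=0$. The equation is {\em sparse} if, for some $c>0$ and all large $n$, any $n^{1-c}$ elements of $[n]$ include a solution in distinct integers. It is {\em abundant} if any $\varepsilon n$ elements of $[n]$ include $\poly(\varepsilon)\cdot n^{k-1}$ solutions. Shapira \cite{Sh} proved that the two notions coincide when $k=4$.

Both notions are tied to a parameter introduced by Ruzsa \cite{R}. The {\em genus} of $E$ is the largest $m$ for which the coefficients can be partitioned into $m$ non-empty blocks, each with sum zero. A solution is {\em trivial} if, for every value, the coefficients of the variables taking this value sum to zero. A set with only trivial solutions is called {\em $E$-free}. Ruzsa proved that $E$-free subsets of $[n]$ have size $O(n^{1/m})$, and asked whether $n^{1/m-o(1)}$ can always be attained. This is the central question of the subject (see \cite{HS} for recent constructions). Gir\~{a}o, Hurley, Illingworth and Michel \cite{GHIM} proved that every equation of genus at least $2$ is abundant. A positive answer to Ruzsa's question for $m=1$ would mean that no other equation is abundant, or even sparse.

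Our main goal is to prove a relative version of the theorem of \cite{GHIM}. Throughout, $G$ is a finite abelian group whose order has no prime factor below $\sum_i|a_i|$. We call $X\subseteq G$ {\em $\delta$-biased} if $|\E_{x\in X}\chi(x)|\le\delta$ for every non-trivial character $\chi$. The usual way to find solutions in a subset $S$ of relative density $\varepsilon$ in such a host is Green's transference principle. It replaces $S$ by a dense model, obtained by smoothing along a Bohr set of rank $\poly(1/\varepsilon)$, and so it requires $\delta$ to be exponentially small in a power of $1/\varepsilon$. Since $\delta$ is at best a negative power of $|G|$, this reaches only logarithmic densities, even for abundant equations. We show that a polynomial dependence suffices.

\begin{theorem}\label{thm:main}
Let $E$ be an equation of genus at least $2$ in $k$ variables. There is $C=C(k)$ such that the following holds. Suppose that $X\subseteq G$ is $\delta$-biased, and that for some $1\le s<k/2$ it contains at most $K|X|^{2s}/|G|$ solutions of $x_1+\cdots+x_s=y_1+\cdots+y_s$. If $K^2\delta\le(\varepsilon/2)^C$, then every $S\subseteq X$ of size at least $\varepsilon|X|$ contains at least
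$$
(\varepsilon/2)^C\cdot|X|^k/|G|
$$
solutions of $E$.
\end{theorem}

Taking $X=G$ recovers the theorem of \cite{GHIM}. For a thin example take the parabola in $\F_p^2$, where $\delta=p^{-1/2}$ and $s=K=2$. Theorem \ref{thm:main} then applies to any $p^{1-c}$ of its points and any equation of genus at least $2$ in five or more variables.

For $E$-free sets the hypothesis involving $K$ can be dropped, and we obtain a power saving over Ruzsa's bound.

\begin{theorem}\label{thm:ruzsa}
Let $E$ be an equation of genus $m\ge2$ in $k>2m$ variables. There is $C=C(k)$ such that if $X\subseteq G$ is $\delta$-biased and $S\subseteq X$ is $E$-free with $|S|\ge\varepsilon|X|$, then
$$
|S|^m\le(2/\varepsilon)^C\left(\sqrt{\delta}+1/|S|\right)|G|\;.
$$
\end{theorem}

The classical route to large $E$-free sets is algebraic. One starts with a variety over $\F_p$, and if necessary uses Behrend's construction \cite{Behrend} to keep a $p^{-o(1)}$ fraction of its points. Theorem \ref{thm:ruzsa} shows that this cannot give the exponent Ruzsa asked for.

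\begin{corollary}\label{cor:alg}
Let $E$ be an equation of genus $m\ge2$ in $k>2m$ variables. There is $c=c(E)>0$ such that the following holds for all $t,D$ and all primes $p\ge p_0(E,t,D)$. If $V\subseteq\F_p^t$ is the common zero set of at most $D$ polynomials of degree at most $D$, and $S\subseteq V$ is $E$-free with $|S|\ge p^{-c}|V|$, then $|S|\le p^{t/m-c}$.
\end{corollary}

Neither assumption on $E$ can be removed. Behrend's sets give a counterexample with $m=1$, and the moment curve in $\F_p^m$ gives one with $k=2m$.

Our last result concerns hosts in the integers. Browning and Prendiville \cite{BP} proved an analogue of Roth's theorem in the squares, and Chapman and Chow \cite{CC} treated the values of an arbitrary polynomial $P$ of degree $d$. The pigeonhole principle finds non-trivial solutions among the values of $P$ when the genus exceeds $d$. We show that genus $3$ is enough for a power saving, whatever the degree.

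\begin{theorem}\label{thm:poly}
Let $P\in\Z[x]$ have degree $d\ge2$, and let $E$ be an equation of genus at least $3$ in $k\ge d^2+d+2$ variables. There are $C,c>0$ such that if $n$ is large and $\varepsilon\ge n^{-c}$, then every $S\subseteq[n]$ of size $\varepsilon n$ contains at least $\varepsilon^Cn^{k-d-o(1)}$ solutions of
$$
a_1P(x_1)+\cdots+a_kP(x_k)=0
$$
in distinct integers.
\end{theorem}

By Behrend's construction, no such statement holds when only one coefficient of $E$ is negative. The remaining equations of genus $1$ and $2$ are left open.

We stress that we do not settle Ruzsa's question itself, since Theorem \ref{thm:ruzsa} says nothing about sets that are not dense in any pseudorandom host. It does suggest that the answer is negative.

\begin{problem}\label{prob}
Let $E$ have genus $m\ge2$ and more than $2m$ variables. Is there $c>0$ such that every $E$-free subset of $[n]$ has size $O(n^{1/m-c})$?
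\end{problem}

The earlier work closest to Theorems \ref{thm:main} and \ref{thm:ruzsa} concerns Sidon sets. Conlon, Fox, Sudakov and Zhao \cite{CFSZ} proved that a Sidon set avoiding an invariant equation in five variables has size $o(\sqrt n)$. Prendiville \cite{P} made this quantitative using transference, and Tung \cite{T} studied $B_h$ sets. These methods, like those of \cite{BP,CC}, also cover equations of genus $1$, but they do not give a power saving. Ko\'sciuszko \cite{K} obtained the bound $\sqrt n\exp(-c(\log n)^{1/9})$ for some special equations of genus $2$, by reducing them to three-term progressions.

All proofs appear in the next section. They use no dense model. We first identify variables until the number of solutions becomes a sum of non-negative Fourier terms. We then separate the variables one at a time, using the fact that an operator of small rank and large trace has large norm. This fact is standard (see, for instance, \cite{A}), and the idea of controlling a trace through an $\ell^r$ bound with $r<1$ goes back to Grothendieck \cite{Gr}. The estimates on large Fourier coefficients follow the duality argument of the large sieve and Bourgain's treatment of the squares \cite{B}.

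\section{Proofs}\label{sec:proofs}

We begin with the rank argument, which already gives a new proof that equations of genus at least $2$ are abundant. The second subsection proves Theorems \ref{thm:main} and \ref{thm:ruzsa} and Corollary \ref{cor:alg}, and the third proves Theorem \ref{thm:poly}.

We write the dual group $\widehat G$ additively, and denote by $\chi_\xi$ the character corresponding to $\xi\in\widehat G$. A {\em weight} on a non-empty set $S\subseteq G$ is a function $g:S\to\mathbb C$ with $|g|\le1$, and we put
$$
\widehat g(\xi)=\E_{x\in S}\,g(x)\chi_\xi(x)\;.
$$
Thus $|\widehat g|\le 1$. If $g_1,\ldots,g_t$ are weights and $b_1,\ldots,b_t$ are integers, then orthogonality gives
\begin{equation}\label{eq:count}
\Big|\sum_{\xi\in\widehat G}\prod_{i=1}^t\widehat{g_i}(b_i\xi)\Big|\le|G|\cdot\mathbb P\left[b_1x_1+\cdots+b_tx_t=0\right]\;,
\end{equation}
where the $x_i$ are independent and $x_i$ is uniform on the domain of $g_i$. We also write $e(\theta)=e^{2\pi i\theta}$.

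\subsection{A rank proof of abundance}\label{sub:rank}

The following lemma splits one variable into two at polynomial cost. Note that it assumes nothing about the size of $S$.

\begin{lemma}\label{lem:split}
Let $0<r<1$, $0<\lambda\le1\le B$, and let $F:\widehat G\to\mathbb C$ satisfy $|F|\le1$ and $\sum_\xi|F(\xi)|^r\le B$. Suppose $f$ is a weight on $S$ and $b,b'$ are integers with
$$
\Big|\sum_\xi F(\xi)\widehat f((b+b')\xi)\Big|\ge\lambda\;.
$$
Then there are weights $g,h$ on $S$ with
$$
\Big|\sum_\xi F(\xi)\widehat g(b\xi)\widehat h(b'\xi)\Big|\ge(\lambda/2B)^{7/(1-r)}\;.
$$
\end{lemma}

\begin{proof}
Set $\theta=(\lambda/2B)^{1/(1-r)}\le 1/B$ and $\Delta=\{\xi:|F(\xi)|\ge\theta\}$. Then
\begin{equation}\label{eq:tail}
|\Delta|\le B\theta^{-r}=\frac{\lambda}{2\theta}\qquad\text{and}\qquad\sum_{\xi\notin\Delta}|F(\xi)|\le B\theta^{1-r}=\frac\lambda2\;.
\end{equation}
We work in $L^2(S)$ with the uniform probability measure. Define $u_\xi(x)=f(x)\chi_\xi(bx)$ and $v_\xi(x)=\chi_\xi(b'x)$, so that $\E[u_\xi v_\xi]=\widehat f((b+b')\xi)$. Let $\Pi$ be the orthogonal projection onto the span of $\{v_\xi:\xi\in\Delta\}$. The quantity $\E[u_\xi(v_\xi-\Pi v_\xi)]$ vanishes for $\xi\in\Delta$, and has absolute value at most $1$ for every $\xi$. Hence (\ref{eq:tail}) gives
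\begin{equation}\label{eq:proj}
\Big|\sum_\xi F(\xi)\,\E[u_\xi\cdot\Pi v_\xi]\Big|\ge\lambda/2\;.
\end{equation}

Consider the kernel
$$
T(x,y)=\sum_\xi F(\xi)\chi_\xi(bx+b'y)\qquad(x,y\in S)\;,
$$
and note that $|T|\le B$. If $\psi_1,\ldots,\psi_J$ is an orthonormal basis of the range of $\Pi$, then the sum in (\ref{eq:proj}) equals
$$
\sum_{j=1}^J\E_{x,y}\,T(x,y)f(x)\psi_j(x)\overline{\psi_j(y)}\;.
$$
Since $J\le|\Delta|\le\lambda/2\theta$, one of these terms has absolute value at least $\theta$. So the operator with kernel $T$ has a singular value which is at least $\theta$. Summing the fourth powers of its singular values, we get
$$
\E_{x,x',y,y'}\,T(x,y)\overline{T(x,y')}\,\overline{T(x',y)}T(x',y')\ge\theta^4\;.
$$
We can therefore fix $x',y'$ so that the weights $g(x)=\overline{T(x,y')}/B$ and $h(y)=\overline{T(x',y)}/B$ satisfy
$$
\left|\E_{x,y}\,T(x,y)g(x)h(y)\right|\ge\theta^4/B^3\ge\theta^7\;.
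$$
The expectation on the left is $\sum_\xi F(\xi)\widehat g(b\xi)\widehat h(b'\xi)$.
\end{proof}

Now let $E$ have genus $m$. Fix a partition of $[k]$ into blocks $I_1,\ldots,I_m$ on each of which the coefficients sum to zero. We take $I_1$ to be a largest block, and number the variables so that $j\in I_j$ for $j\le m$. Write $a_I=\sum_{i\in I}a_i$. By the maximality of $m$, we have $a_I\neq0$ whenever $I$ is a non-empty proper subset of a block. In this case $\xi\mapsto a_I\xi$ is a bijection of $\widehat G$.

Suppose we are given non-empty sets $S_1,\ldots,S_m\subseteq G$. A {\em factor of type $j$} is a function $\xi\mapsto\widehat g(a_I\xi)$, where $g$ is a weight on $S_j$ and $\emptyset\neq I\subsetneq I_j$. A {\em short product} is a product of $2m-1$ factors, with at most two of each type.

\begin{proposition}\label{prop:main}
Let $0<r<1$ and $0\in\Gamma\subseteq\widehat G$. Suppose that every short product $F$ satisfies $\sum_{\xi\in\Gamma}|F(\xi)|^r\le B$. Then there are weights $g_1,\ldots,g_k$, where $g_i$ is a weight on $S_j$ for $i\in I_j$, such that $g_1,\ldots,g_m$ are identically $1$ and
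$$
\Big|\sum_{\xi\in\Gamma}\prod_{i=1}^k\widehat{g_i}(a_i\xi)\Big|\ge(2B)^{-C_0}\;,
$$
where $C_0=C_0(k,r)$.
\end{proposition}

\begin{proof}
Taking all weights to be $1$ and $\xi=0$ shows that $B\ge1$. We maintain a partition $\mathcal P$ of $[k]$ which cuts every block into at least two parts, together with a weight $g_I$ for each part $I$. We keep track of
$$
\Lambda=\sum_{\xi\in\Gamma}\prod_{I\in\mathcal P}\widehat{g_I}(a_I\xi)\;.
$$
Initially the parts are $\{j\}$ and $I_j\setminus\{j\}$ for $j\le m$, and all weights are $1$. The two factors coming from each block are complex conjugates. So every term of $\Lambda$ is non-negative, and the term $\xi=0$ shows that $\Lambda\ge1$.

Suppose that $|\Lambda|\ge\lambda$ for some $\lambda\le1$, and that some part $I$ is not a singleton. Cut $I$ into two non-empty parts. Let $F$ be the product of the factors of all parts other than $I$, multiplied by the indicator of $\Gamma$. These factors include a short product, and the rest are bounded by $1$, so $\sum_\xi|F(\xi)|^r\le B$. Lemma \ref{lem:split} provides weights for the two new parts with which $|\Lambda|\ge(\lambda/2B)^{7/(1-r)}$. After $k-2m$ such steps all parts are singletons, and the weights of $\{1\},\ldots,\{m\}$ have not been changed.
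\end{proof}

To recover the theorem of \cite{GHIM}, let $m\ge2$ and let $S\subseteq G$ have size $\varepsilon|G|$. Take $S_1=\cdots=S_m=S$ and $\Gamma=\widehat G$. By Parseval's identity, the squares of the absolute values of any factor sum to at most $1/\varepsilon$. A short product has at least three factors, so by H\"older's inequality we may use $r=2/3$ and $B=1/\varepsilon$. Proposition \ref{prop:main} and (\ref{eq:count}) then give $\poly(\varepsilon)|G|^{k-1}$ solutions.\footnote{To pass to $[n]$, take $G=\F_p$ with $p=O(n)$ large enough that solutions modulo $p$ are solutions over $\Z$.}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:ruzsa}}\label{sub:bias}

Let $X$ be $\delta$-biased, where we may assume $\delta>0$, and let $S\subseteq X$ have size at least $\varepsilon|X|$. Parseval's identity is now of little use, but it has a substitute for small sets of frequencies. We claim that every weight $g$ on $S$ and every $\Delta\subseteq\widehat G$ satisfy
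\begin{equation}\label{eq:sieve}
\sum_{\xi\in\Delta}|\widehat g(\xi)|^2\le\frac{1+\delta|\Delta|}{\varepsilon}\;.
\end{equation}
Indeed, denote the left side by $\Sigma$. Then $\Sigma=\E_{x\in S}\,g(x)\sum_{\xi\in\Delta}\overline{\widehat g(\xi)}\chi_\xi(x)$, so by Cauchy--Schwarz
$$
\varepsilon\Sigma^2\le\E_{x\in X}\Big|\sum_{\xi\in\Delta}\overline{\widehat g(\xi)}\chi_\xi(x)\Big|^2\le\Sigma+\delta\Big(\sum_{\xi\in\Delta}|\widehat g(\xi)|\Big)^2\le(1+\delta|\Delta|)\Sigma\;.
$$

Set $\eta=2\sqrt{\delta/\varepsilon}$, and assume for now that $\eta\le1$. Let $g_1$ be the weight on $S$ which is identically $1$, and define
$$
\Gamma=\{\xi:|\widehat{g_1}(a_1\xi)|\ge\eta\}\;.
$$
Then $0\in\Gamma$. Also, (\ref{eq:sieve}) gives $4\delta|\Gamma|\le1+\delta|\Gamma|$, so $|\Gamma|\le1/\delta$. Take $S_1=\cdots=S_m=S$. By (\ref{eq:sieve}) again, the squares of the absolute values of any factor sum over $\Gamma$ to at most $2/\varepsilon$. Proposition \ref{prop:main}, with $r=2/3$ and $B=2/\varepsilon$, yields weights $g_2,\ldots,g_k$ on $S$ for which
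\begin{equation}\label{eq:major}
\Big|\sum_{\xi\in\Gamma}\prod_{i=1}^k\widehat{g_i}(a_i\xi)\Big|\ge(\varepsilon/4)^{C_0}\;.
\end{equation}
The point is that this lower bound does not depend on $\eta$, while the remaining frequencies contribute at most
\begin{equation}\label{eq:minor}
\sum_{\xi\notin\Gamma}\prod_{i=1}^k|\widehat{g_i}(a_i\xi)|\le\eta\sum_{\xi\in\widehat G}\prod_{i=2}^k|\widehat{g_i}(a_i\xi)|\;.
\end{equation}
The two theorems differ only in how we estimate the last sum.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Cauchy--Schwarz $K\ge1$, so $\eta\le1$ if $C$ is large. Since $2s\le k-1$, we get from (\ref{eq:count}) that every weight $g$ on $S$ satisfies
$$
\sum_\xi|\widehat g(\xi)|^{k-1}\le\sum_\xi|\widehat g(\xi)|^{2s}\le K|X|^{2s}/|S|^{2s}\le K\varepsilon^{-k}\;.
$$
By H\"older's inequality, (\ref{eq:minor}) is at most $\eta K\varepsilon^{-k}$. For large $C$, the assumption $K^2\delta\le(\varepsilon/2)^C$ makes this at most $\frac12(\varepsilon/4)^{C_0}$. Combining (\ref{eq:major}) and (\ref{eq:count}), we find that $S$ contains at least $\frac12(\varepsilon/4)^{C_0}|S|^k/|G|$ solutions of $E$.
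\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruzsa}]
A trivial solution takes at most $m$ distinct values. Hence $S$ contains at most $m^k|S|^m$ solutions of $E$. Put $M=m^k|G|/|S|^m$.

Choose one index $i_j$ from each block $I_j$. Every solution of $\sum_ja_{i_j}(u_j-v_j)=0$ gives a different solution of $E$, by setting $x_{i_j}=u_j$ and setting the other variables of $I_j$ equal to $v_j$. So (\ref{eq:count}) shows that all weights $h_1,\ldots,h_m$ on $S$ satisfy
\begin{equation}\label{eq:mixed}
\sum_\xi\prod_{j=1}^m|\widehat{h_j}(a_{i_j}\xi)|^2\le M\;.
\end{equation}
In particular $M\ge1$. If $\eta>1$ this gives $\eta M\ge1$, which implies the theorem.

Suppose then that $\eta\le1$. As $k>2m$, we have $|I_1|\ge3$. So $\{2,\ldots,k\}$ contains two disjoint sets, each consisting of one index from every block. Apply Cauchy--Schwarz and (\ref{eq:mixed}) to these two sets, and bound all other factors by $1$. This shows that (\ref{eq:minor}) is at most $\eta M$. On the other hand, (\ref{eq:count}) gives
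$$
\Big|\sum_{\xi\in\widehat G}\prod_{i=1}^k\widehat{g_i}(a_i\xi)\Big|\le\frac{m^k|S|^m|G|}{|S|^k}\le\frac M{|S|}\;.
$$
Together with (\ref{eq:major}) we obtain $(\varepsilon/4)^{C_0}\le(\eta+1/|S|)M$, which is the required inequality.
\end{proof}

This proof shows what is missing for Problem \ref{prob}. For the equation $x+y+u=2z+v$, for example, an $E$-free set is a Sidon set. This controls its short products in $\ell^{4/3}$, while Lemma \ref{lem:split} needs an exponent smaller than $1$.

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Implied constants here depend on $t$ and $D$. We use two standard facts. First, $V$ is a union of $O(1)$ sets $Y(\F_p)$, where each $Y$ is an absolutely irreducible variety over $\F_p$, defined by $O(1)$ polynomials of degree $O(1)$.\footnote{If an absolutely irreducible component is not defined over $\F_p$, then its rational points lie in the intersection of its Frobenius conjugates. This has smaller dimension, and we apply induction.} Second, if such a $Y$ has dimension $u\ge1$, then $|Y(\F_p)|=p^u+O(p^{u-1/2})$ by \cite{LW}, and for large $p$ every linear form $\ell$ which is not constant on $Y$ satisfies
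$$
\sum_{x\in Y(\F_p)}e(\ell(x)/p)=O(p^{u-1/2})\;.
$$
The last estimate is a consequence of Deligne's theorem \cite{D}; see \cite{Ko}.

Choose $X=Y(\F_p)$ so that $S'=S\cap X$ has size $\Omega(|S|)$. If $Y$ is a point then $|S|=O(1)$ and we are done. Otherwise translate so that $0\in X$, and let $G$ be the linear span of $X$. Every non-trivial character of $G$ comes from a linear form which is not constant on $X$, so $X$ is $O(p^{-1/2})$-biased in $G$. Also $|S'|\ge2p^{-2c}|X|$ for large $p$. By Theorem \ref{thm:ruzsa}, either
$$
|S'|^m=O(p^{t-1/4+2cC})\qquad\text{or}\qquad|S'|^{m+1}=O(p^{t+2cC})\;.
$$
If $c$ is small enough, both alternatives give $|S|\le p^{t/m-c}$ for large $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}\label{sub:poly}

The values of $P$ have large Fourier coefficients near rationals with small denominator. The most troublesome ones come from primes dividing $P'(x)$. We will therefore use different subsets of $S$ for different blocks, chosen to share almost no such primes, and prove an analogue of (\ref{eq:sieve}) for products of two factors of different types.

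At least half of $S$ lies above $\varepsilon n/2$. So there is a power of two $N$, with $\varepsilon n/4\le N\le n$, such that $X=\{N+1,\ldots,2N\}$ contains at least $\varepsilon N/4$ elements of $S$. We discard the other elements. For large $n$, the derivative $P'$ is monotone on $[N,2N]$ and has absolute value $\Theta(N^{d-1})$ there.

In this subsection implied constants depend only on $P$ and $E$, and we write $Y\lesssim Z$ if $Y\le\varepsilon^{-O(1)}N^{o(1)}Z$. The constant $c$ is chosen last. Thus we may assume that each quantity which is $\lesssim1$ is smaller than any power of $N$ fixed in advance.

For $x,y\in X$ put $D(x,y)=\gcd(P'(x),P'(y))$. We claim that for every $T\ge1$
\begin{equation}\label{eq:gcd}
\sum_{u>T}\left|\{(x,y)\in X^2:u\mid D(x,y)\}\right|\le N^{2+o(1)}T^{-1/d^2}\;.
\end{equation}
Suppose $y_1<\cdots<y_d$ are roots of $P'$ modulo $u$. By Lagrange interpolation, $u$ divides the product of $\prod_{i<j}(y_j-y_i)$ and the leading coefficient of $P'$. Hence $y_d-y_1=\Omega(u^{1/d^2})$, and $X$ contains $O(Nu^{-1/d^2}+1)$ roots modulo $u$. For each $x\in X$ the number $P'(x)$ has $N^{o(1)}$ divisors $u$, all of size $O(N^{d-1})$. Summing over $x$ and these divisors gives (\ref{eq:gcd}).

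\begin{lemma}\label{lem:coprime}
There are $A_1,A_2,A_3\subseteq S$, each of size $\gtrsim N$, such that for $i\neq j$ the function $D(x,y)$ takes a single value $D_{ij}\lesssim1$ on $A_i\times A_j$.
\end{lemma}

\begin{proof}
By (\ref{eq:gcd}) there is $T\lesssim1$ such that for at least half of the triples $(x_1,x_2,x_3)\in S^3$, all three numbers $D(x_i,x_j)$ with $i<j$ are at most $T$. By the pigeonhole principle there is a family of $\gtrsim N^3$ triples on which these numbers take fixed values $D_{ij}$. Put $Q=D_{12}D_{13}D_{23}$. Passing to a subfamily, still of size $\gtrsim N^3$, we may assume that $\gcd(P'(x_i),Q^2)$ takes a fixed value $Q_i$ for each $i$. Note that $\gcd(Q_i,Q_j)=D_{ij}$.

Colour each prime not dividing $Q$ at random with one of the colours $1,2,3$. Let $A_i$ consist of those $x\in S$ for which $\gcd(P'(x),Q^2)=Q_i$ and every coloured prime factor of $P'(x)$ has colour $i$. For a triple in our family, a coloured prime divides at most one of the three numbers $P'(x_i)$, and these numbers have $O(\log N/\log\log N)$ distinct prime factors. So the triple lies in $A_1\times A_2\times A_3$ with probability $N^{-o(1)}$. Hence some colouring gives $|A_1||A_2||A_3|\gtrsim N^3$.

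If $x\in A_i$ and $y\in A_j$, then every prime factor of $D(x,y)$ divides $Q$, and $\gcd(D(x,y),Q^2)=D_{ij}$. Since $D_{ij}$ divides $Q$, this forces $D(x,y)=D_{ij}$.
\end{proof}

The next lemma estimates the Fourier coefficients of a host containing $A_i\times A_j$. Let $b,b'$ be non-zero integers of size $O(1)$, and let $D\lesssim1$. Put $\phi(x,y)=bP(x)+b'P(y)$ and
$$
W(\alpha)=\frac1{N^2}\sum_{x,y\in X:\ D(x,y)=D}e(\alpha\phi(x,y))\;.
$$

\begin{lemma}\label{lem:weyl}
There is $\sigma=\sigma(d)\in(0,1)$ such that for every real $\alpha$ one of the following holds. Either $|W(\alpha)|\lesssim N^{-\sigma}$, or $\alpha=a/q+\beta$ with $q$ and $N^d|\beta|$ both $O(N^{1/10})$, and
$$
|W(\alpha)|\lesssim\frac1{q(1+N^d|\beta|)}+N^{-\sigma}\;.
$$
\end{lemma}

\begin{proof}
Set $\tau=2^{-d}/20$, $T=N^\tau$ and $\sigma=\tau/d^2$. Define
$$
W_u(\alpha)=\frac1N\sum_{x\in X:\ u\mid P'(x)}e(\alpha P(x))\;.
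$$
By M\"obius inversion,
\begin{equation}\label{eq:mobius}
W(\alpha)=\sum_{j\ge1}\mu(j)W_{Dj}(b\alpha)W_{Dj}(b'\alpha)\;,
\end{equation}
and by (\ref{eq:gcd}) the terms with $j>T$ contribute $\lesssim N^{-\sigma}$.

Let $\alpha'$ be the leading coefficient of $b\alpha P$. Dirichlet's theorem gives a reduced fraction $a'/q'$ with $q'\le N^{d-1/10}$ and $|\alpha'-a'/q'|\le N^{1/10-d}/q'$. Suppose first that $q'>N^{1/10}$. Weyl's inequality \cite[Lemma 2.4]{Va} then gives $|\E_{x\in X}e(R(x))|\le N^{-4\tau+o(1)}$ for every real polynomial $R$ of degree $d$ with leading coefficient $\alpha'$. The indicator of $u\mid P'(x)$ is a combination of $u$ linear phases with coefficients bounded by $1$. Hence $|W_u(b\alpha)|\le uN^{-4\tau+o(1)}$, and the terms of (\ref{eq:mobius}) with $j\le T$ contribute $\lesssim T^2N^{-4\tau}\le N^{-\sigma}$.

Otherwise $\alpha=a/q+\beta$, with $a/q$ reduced and $q,\beta$ as in the statement. Put $J(\beta)=\frac1N\int_N^{2N}e(\beta P(z))\,dz$. Integration by parts gives $J(\beta)=O(1/(1+N^d|\beta|))$. Splitting $X$ into residue classes modulo $uq$ and comparing each sum with an integral, we get
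$$
W_u(b\alpha)=J(b\beta)\cdot\E_{x\bmod uq}\left[1_{u\mid P'(x)}\,e(abP(x)/q)\right]+O(uN^{-4/5})\;,
$$
and similarly for $b'$. For squarefree $j$, the density of integers $x$ with $j\mid P'(x)$ is $j^{-1+o(1)}$. So after substituting into the terms $j\le T$ of (\ref{eq:mobius}), we may extend the sum to all $j$ at a cost of $O(T^{-1/2})$. By the Chinese Remainder Theorem,
$$
\Big|W(\alpha)-J(b\beta)J(b'\beta)\prod_{\ell\text{ prime}}\mathfrak S_\ell\Big|\lesssim N^{-\sigma}\;.
$$
Here $\mathfrak S_\ell$ is defined as follows. Let $v$ be the $\ell$-adic valuation and $t=v(q)$. Then $\mathfrak S_\ell$ is the average, over $\ell$-adic integers $x,y$, of
$$
1\left[\min\{v(P'(x)),v(P'(y))\}=v(D)\right]\cdot e(a_\ell\phi(x,y)/\ell^t)\;,
$$
for some $a_\ell$ coprime to $\ell$. In particular $|\mathfrak S_\ell|\le1$. It remains to show that $\prod_\ell|\mathfrak S_\ell|\lesssim1/q$.

Let $w=v(Dbb')$ and suppose that $t\ge2w+2$. Shift $(x,y)$ by $\ell^{t-w-1}(x',y')$. This does not change the indicator, and it multiplies the exponential by
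$$
e\left(a_\ell\left(bP'(x)x'+b'P'(y)y'\right)/\ell^{w+1}\right)\;.
$$
When the indicator is non-zero, one of $bP'(x)$ and $b'P'(y)$ has valuation at most $w$. Averaging over $x',y'$ therefore shows that $\mathfrak S_\ell=0$. We may thus assume that $t\le2w+1$ for every $\ell$. Then $q=q_1q_2$, where $q_1$ divides $(Dbb')^3$ and $q_2$ is squarefree and coprime to $Dbb'$.

For a large prime $\ell\mid q_2$, the indicator excludes only $O(1)$ pairs modulo $\ell$. Without it we have a product of two complete exponential averages modulo $\ell$, each of size $O(\ell^{-1/2})$ by Weil's bound. Hence $\mathfrak S_\ell=O(1/\ell)$ for all $\ell\mid q_2$, and $\prod_\ell|\mathfrak S_\ell|\le N^{o(1)}/q_2\lesssim1/q$.
\end{proof}

Set $s=d(d+1)/2$, so that $k\ge2s+2$. Choose a prime $p\ge N^d$ of size $O(N^d)$ which exceeds $\sum_i|a_i|\cdot\max_{x\in X}|P(x)|$, and let $G=\F_p$. Then $P$ embeds $X$ in $G$. Moreover, on $P(X)$, both $E$ and the equation $x_1+\cdots+x_s=y_1+\cdots+y_s$ hold modulo $p$ only if they hold over $\Z$. Put $S_j=P(A_j)$ for $j\le3$, and $S_j=S_3$ for $3<j\le m$.

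\begin{lemma}\label{lem:pair}
There is $L\lesssim1$ such that if $F_1,F_2$ are factors of two different types among $1,2,3$, then every $\Delta\subseteq\widehat G$ satisfies
$$
\sum_{\xi\in\Delta}|F_1(\xi)F_2(\xi)|^2\le L(1+N^{-\sigma}|\Delta|)\;.
$$
\end{lemma}

\begin{proof}
Identify $\widehat G$ with $\F_p$. Let $F_1(\xi)=\widehat g(b\xi)$ and $F_2(\xi)=\widehat h(b'\xi)$ have types $i$ and $j$, and define $W$ using $b,b'$ and $D=D_{ij}$. Write $c_\xi=|F_1(\xi)F_2(\xi)|$ and $\Sigma=\sum_{\xi\in\Delta}c_\xi^2$. The set $A_i\times A_j$ has size $\gtrsim N^2$ and lies in the range of summation of $W$. So the Cauchy--Schwarz argument used for (\ref{eq:sieve}) gives
\begin{equation}\label{eq:dual}
\Sigma^2\lesssim\sum_{\xi,\xi'\in\Delta}c_\xi c_{\xi'}\left|W\left((\xi-\xi')/p\right)\right|\;.
\end{equation}
We apply Lemma \ref{lem:weyl} to each pair. The terms $N^{-\sigma}$ contribute at most $N^{-\sigma}|\Delta|\Sigma$ in total. Sort the pairs satisfying the second alternative into $O(\log^2N)$ classes, according to the powers of two $U,V$ with $U\le q<2U$ and $V\le1+N^d|\beta|<2V$. Fix one class, and let $Z$ be the sum of $c_\xi c_{\xi'}$ over its pairs.

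Let $H=\lfloor N^d/40UV\rfloor$. The Fej\'er kernel $\sum_{|t|<H}(1-|t|/H)e(t\theta)$ is non-negative, and it is at least $H/2$ when $\theta$ is within $1/10H$ of an integer. For a pair in our class this holds with $\theta=q(\xi-\xi')/p$. Writing $\Phi(z)=|\sum_{\xi\in\Delta}c_\xi e(z\xi/p)|^2$, we deduce that
$$
ZH/2\le\sum_{1\le q<2U}\ \sum_{|t|<H}\Phi(qt)\;.
$$
Here $|qt|<p/2$, and each non-zero integer arises as $qt$ in $N^{o(1)}$ ways. Also $\Phi(0)\le|\Delta|\Sigma$, and $\sum_{z\bmod p}\Phi(z)=p\Sigma$ by Parseval's identity. Therefore
$$
ZH/2\le2U|\Delta|\Sigma+N^{o(1)}p\Sigma\;.
$$
The contribution of the class to (\ref{eq:dual}) is thus $\lesssim Z/UV\lesssim(1+|\Delta|/N)\Sigma$. Summing over the classes completes the proof.
\end{proof}

We can now follow the argument of the previous subsection. Let $g_1$ and $g_2$ be the weights on $S_1$ and $S_2$ which are identically $1$. Put $\eta=2\sqrt{LN^{-\sigma}}\le1$ and
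$$
\Gamma=\{\xi:|\widehat{g_1}(a_1\xi)\widehat{g_2}(a_2\xi)|\ge\eta\}\;.
$$
Then $0\in\Gamma$, and Lemma \ref{lem:pair} gives $|\Gamma|\le N^\sigma$. Using the lemma again, $\sum_\Gamma|F_1F_2|^2\le2L$ for any two factors of different types among $1,2,3$.

Every short product $F$ contains five factors of types $1,2,3$, with at most two of each type. These can be arranged in a cycle $F_1,\ldots,F_5,F_6=F_1$ in which neighbours have different types. By the AM--GM inequality,
$$
\sum_{\Gamma}|F|^{4/5}\le\sum_{\Gamma}\prod_{i=1}^5|F_iF_{i+1}|^{2/5}\le\frac15\sum_{i=1}^5\sum_{\Gamma}|F_iF_{i+1}|^2\le2L\;.
$$
So Proposition \ref{prop:main} provides weights $g_3,\ldots,g_k$ with
\begin{equation}\label{eq:polymajor}
\Big|\sum_{\xi\in\Gamma}\prod_{i=1}^k\widehat{g_i}(a_i\xi)\Big|\gtrsim1\;.
\end{equation}

For the remaining frequencies we use the sharp form of Vinogradov's mean value theorem \cite{BDG,W}. It states that the system $\sum_{i\le s}(x_i^j-y_i^j)=h_j$, where $1\le j\le d$, has at most $N^{s+o(1)}$ solutions in $[2N]$ when all $h_j=0$. By Cauchy--Schwarz the same bound holds for arbitrary $h_j$. In a solution of $\sum_{i\le s}(P(x_i)-P(y_i))=0$ there are $O(N^{d(d-1)/2})$ possibilities for $h_1,\ldots,h_{d-1}$, and these determine $h_d$. So this equation has at most $N^{2s-d+o(1)}$ solutions in $X$. By (\ref{eq:count}), every weight $g$ on $P(X)$ or on one of the sets $S_j$ satisfies
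\begin{equation}\label{eq:vino}
\sum_\xi|\widehat g(\xi)|^{k-2}\le\sum_\xi|\widehat g(\xi)|^{2s}\lesssim1\;.
\end{equation}
H\"older's inequality now shows that the frequencies outside $\Gamma$ contribute $\lesssim\eta\lesssim N^{-\sigma/2}$. If $c$ is small, this is less than half of (\ref{eq:polymajor}). We conclude from (\ref{eq:count}) that $S$ contains $\gtrsim N^k/p\gtrsim N^{k-d}$ solutions of $\sum_ia_iP(x_i)=0$.

Finally, consider the solutions in $X$ in which two given variables are equal. There are $N$ choices for their common value. By orthogonality, H\"older's inequality and (\ref{eq:vino}), there are then $\lesssim N^{k-2-d}$ choices for the other variables. So only $\lesssim N^{k-d-1}$ solutions have a repeated entry, which is negligible when $c$ is small. Since $N\ge\varepsilon n/4$, the number of solutions in distinct integers is at least $\varepsilon^Cn^{k-d-o(1)}$, as required.

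\end{document}
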